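\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{Primary 60B15; Secondary 22F30}
\title[A short construction of transient random walks]{A short construction of transient random walks on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'eneau and Sert proved that a Zariski-dense random walk on $\SL_d(\R)/\SL_d(\Z)$ can tend to infinity almost surely. We give a short proof. The step distribution is built one atom at a time, and the resolvent identity keeps its Green function finite on compact sets. We also give short proofs of their results on $L^p$-moments and on measures without atoms.
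\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$, and put $G=\SL_d(\R)$ and $X=G/\SL_d(\Z)$. We view $X$ as the set of lattices of covolume one in $\R^d$, with base point $x_0=\Z^d$. Given a probability measure $\mu$ on $G$, one moves on $X$ by applying independent matrices of law $\mu$. After $n$ steps from $x$, the position has law $\mu^{*n}*\delta_x$. The measure is called \emph{Zariski-dense} when its support generates a Zariski-dense subsemigroup of $G$. The walk is \emph{recurrent in law} when, for each $x\in X$ and $\varepsilon>0$, some compact set has mass greater than $1-\varepsilon$ under $\mu^{*n}*\delta_x$ for all large $n$.

Benoist \cite{B} and B\'enard--de Saxc\'e \cite[\S 7]{BS} suggested that Zariski-density alone should force recurrence in law; see also \cite[Question 2]{BQ}. P\'eneau and Sert \cite{PS} disproved this. Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{PS}. We obtain it with the additional conclusion \eqref{eq:green}.

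\begin{theorem}[Full escape]\label{thm:main}
There is a Zariski-dense probability measure $\mu$ on $G$ such that
\begin{equation}\label{eq:green}
\sum_{n\ge 0}\mu^{*n}*\delta_{x_0}(M)<\infty\qquad\text{for every compact } M\subset X .
\end{equation}
For $\mu^{\otimes\N}$-almost every $(\gamma_n)$, both $\gamma_0\cdots\gamma_{n-1}x_0$ and $\gamma_{n-1}\cdots\gamma_0x_0$ tend to infinity in $X$. In particular $\mu^{*n}*\delta_{x_0}(M)\to0$ for every compact $M$, and the walk is not recurrent in law.
\end{theorem}

From \cite{PS} we keep the shape of the example, a measure on $\SL_d(\Q)$ with rare and very large diagonal steps. We also keep the reason for such steps: diagonal orbits of rational lattices diverge (cf.\ \cite{D}). The proof in \cite{PS} then attaches a height to every step. It uses order statistics and a stability lemma to show that, almost surely, the largest of the first $n$ heights is asymptotic to their sum.

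We need neither heights nor any analysis of sample paths. A measure $\nu$ of mass less than one has a \emph{finite} Green measure $\sum_n\nu^{*n}$. Add to $\nu$ a diagonal atom of small weight $p$. By dominated convergence, the products that use this atom exactly once send almost no mass to a given compact set, provided the atom is far enough out. The products that use it more than once have mass of order $p^2$. So the missing mass can be supplied in small portions at a summable cost. The price is that our measure is defined by induction, while that of \cite{PS} is explicit.

Choosing atoms successively, each in terms of the earlier ones, is a familiar device from \cite{KV,R}. Weights decaying so slowly that the largest atom seen is rarely repeated were used by Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, by Erschler and Kaimanovich \cite{EK}, and in the proof of \cite[Theorem 1.4]{PS}. These three arguments rest on lemmas about record values and record times. Here the classical resolvent identity takes their place.

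\medskip

Heavy tails are unavoidable. Eskin and Margulis \cite{EM} proved recurrence in law for Zariski-dense measures with an exponential moment, and B\'enard and de Saxc\'e \cite{BS} proved it when $\int\log\|g\|\,d\mu(g)<\infty$. Theorems 1.2 and 1.3 of \cite{PS} show that a moment of order $p<1$ does not suffice: a positive proportion of the mass can escape. The next statement contains both, and lets all the mass escape along a subsequence.

\begin{theorem}[Escape under an $L^p$-moment]\label{thm:Lp}
Let $0<p<1$. There is a symmetric probability measure $\mu$ on $G$, with full support and no atoms, such that $\int(\log\|g\|)^p\,d\mu(g)<\infty$ and
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu^{*n}*\delta_{x_0}(M)=0\qquad\text{for every compact } M\subset X .
\]
In particular the walk is not recurrent in law.
\end{theorem}

We do not settle the question, raised in \cite{PS}, of whether the $L^p$-moment is compatible with full escape along the whole sequence of times. Finally, the proof of Theorem \ref{thm:main}, applied to a larger group, gives \cite[Theorem 1.4]{PS}.

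\begin{theorem}[Uncountably many divergent points]\label{thm:many}
There are an uncountable dense Borel set $S\subset X$ and a symmetric probability measure $\mu$ on $G$, with full support and no atoms, such that for $\mu^{\otimes\N}$-almost every $(\gamma_n)$ we have $\gamma_0\cdots\gamma_{n-1}x\to\infty$ for all $x\in S$.
\end{theorem}

Sections \ref{sec:prelim} and \ref{sec:main} contain the entire proof of Theorem \ref{thm:main}. The other two theorems are proved in Section \ref{sec:atomless}.

\section{Preliminaries on the systole}\label{sec:prelim}

In this section we fix notation and prove the one fact about rational lattices that we need. It is a short form of the estimates in \cite[\S 2]{PS}.

We use the Euclidean norm on $\R^d$, the associated operator norm, and the standard basis $(e_i)$. The \emph{systole} $\sys(y)$ of $y\in X$ is the length of a shortest non-zero vector of $y$. It is positive and satisfies $\sys(gy)\le\|g\|\sys(y)$, so it is continuous and bounded away from $0$ on compact sets. Put
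\[
a=\diag(\tfrac12,2,1,\dots,1),\qquad A_j=\{g\in G:\ \sys(gx_0)\ge 1/j\}\quad(j\ge1).
\]
The sets $A_j$ are closed and increasing. For each compact $M\subset X$, one of them contains $\{g: gx_0\in M\}$.

\begin{lemma}\label{lem:sys}
Let $g\in G$ and $h\in\SL_d(\Q)$, and let $q$ be a positive integer such that $qh^{-1}$ has integer entries. Then $\sys(ga^mhx_0)\le q\|g\|2^{-|m|}$ for all $m\in\Z$.
\end{lemma}

\begin{proof}
The lattice $hx_0$ contains $qe_i=h(qh^{-1}e_i)$ for every $i$, and $a^m$ multiplies one of $e_1,e_2$ by $2^{-|m|}$.
\end{proof}

\section{Construction of the rational example}\label{sec:main}

We first bound the effect of adding mass to a measure, and then prove Theorem \ref{thm:main}.

\subsection{Green measures}
Write $|\nu|$ for the total mass of a positive measure $\nu$ on $G$. If $|\nu|<1$, the \emph{Green measure} $R(\nu)=\sum_{n\ge0}\nu^{*n}$ has finite mass $1/(1-|\nu|)$.

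\begin{lemma}[Adding mass]\label{lem:add}
Let $\nu,\sigma$ be positive measures with $|\nu|+|\sigma|<1$. Put $R=R(\nu)$ and $R'=R(\nu+\sigma)$. For every Borel set $A\subset G$,
\[
R'(A)\le R(A)+(R*\sigma*R)(A)+|\sigma|^2|R'|^3 .
\]
\end{lemma}

\begin{proof}
Expand $R'$ as the sum of all words in $\nu$ and $\sigma$. Sort the words according to whether $\sigma$ occurs never, once, or at least twice, and cut at its first two occurrences:
\[
R'=R+R*\sigma*R+R*\sigma*R*\sigma*R'.
\]
The last term has mass $|\sigma|^2|R|^2|R'|\le|\sigma|^2|R'|^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mu_1$ be a measure of mass $1/2$ on the countable group $\SL_d(\Q)$ that charges every element. For $j\ge2$ we set
\[
\mu_j=\mu_{j-1}+p_j\delta_{a^{m_j}},\qquad p_j=\frac1{2\sqrt{j-1}}-\frac1{2\sqrt j}\le j^{-3/2},
\]
with an integer $m_j$ chosen below. Then $|\mu_j|=1-1/(2\sqrt j)$, so $R_j=R(\mu_j)$ is a measure of mass $2\sqrt j$ on $\SL_d(\Q)$. The $\mu_j$ increase to a probability measure $\mu$. It is Zariski-dense because $\SL_d(\Q)$ is dense in $G$, the latter being generated by elementary matrices.

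Suppose $\mu_{j-1}$ has been defined. By Lemma \ref{lem:sys}, for all $g,h\in\SL_d(\Q)$ we have $ga^mh\notin A_j$ once $m$ is large. As $R_{j-1}$ is finite, dominated convergence gives
\begin{equation}\label{eq:dct}
(R_{j-1}*\delta_{a^m}*R_{j-1})(A_j)\longrightarrow0\qquad(m\to\infty).
\end{equation}
Let $m_j$ be any $m$ for which this quantity is at most $1$.

Fix $i\ge1$. For $j>i$ we have $A_i\subset A_j$, so Lemma \ref{lem:add} yields
\[
R_j(A_i)-R_{j-1}(A_i)\le p_j+p_j^2(2\sqrt j)^3\le 9j^{-3/2}.
\]
Summing over $j>i$ and using monotone convergence, we get
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\mu^{*n}(A_i)=\lim_{j\to\infty}R_j(A_i)\le 2\sqrt i+9\sum_{j>i}j^{-3/2}<\infty .
\end{equation}
This proves \eqref{eq:green}. Both $\gamma_0\cdots\gamma_{n-1}$ and $\gamma_{n-1}\cdots\gamma_0$ have law $\mu^{*n}$. By the Borel--Cantelli lemma, almost surely each of these two sequences visits each $A_i$ only finitely often, so its image of $x_0$ tends to infinity. \qed

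\begin{remark}\label{rem:general}
Lattices entered the proof of \eqref{eq:sum} only through \eqref{eq:dct}. Let $\Gamma$ be a Borel subgroup of $G$, let $B_1\subset B_2\subset\cdots$ be Borel subsets of $G$, and let $\nu_m$ be probability measures on $\Gamma$ such that
\begin{equation}\label{eq:hyp}
(\delta_g*\nu_m*\delta_h)(B_j)\underset{m\to\infty}{\longrightarrow}0\qquad\text{for all } g,h\in\Gamma \text{ and } j\ge1 .
\end{equation}
Let $\mu_1$ be any measure of mass $1/2$ on $\Gamma$. With $\Gamma$, $B_j$, $\nu_m$ in place of $\SL_d(\Q)$, $A_j$, $\delta_{a^m}$, the same lines produce a probability measure $\mu=\mu_1+\sum_{j\ge2}p_j\nu_{m_j}$ with $\sum_n\mu^{*n}(B_i)<\infty$ for every $i$.
\end{remark}

\section{Examples without atoms}\label{sec:atomless}

We now turn to Theorems \ref{thm:Lp} and \ref{thm:many}. To \emph{symmetrize} a measure is to average it with its image under $g\mapsto g^{-1}$.

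\subsection{Proof of Theorem \ref{thm:Lp}}
We show that a generic measure works. Put $\phi(g)=(\log\max\{\|g\|,\|g^{-1}\|\})^p$. Let $\cP$ be the set of symmetric probability measures on $G$ with $\int\phi\,d\mu\le1$, endowed with the weak topology. It is closed in the Polish space of probability measures on $G$, so Baire's theorem applies to it.

Let $\cP_0$ consist of those $\kappa\in\cP$ that have finite support in $\SL_d(\Q)$ and satisfy $\int\phi\,d\kappa<1$. This set is dense in $\cP$. Indeed, given $\mu\in\cP$, move to the identity the mass outside a large compact set and a small fraction of the rest. Then shift the mass slightly onto finitely many rational matrices, and symmetrize.

The measures with full support and no atoms form a dense $G_\delta$ in $\cP$. They form a $G_\delta$ because the conditions ``$\mu(O)>0$'', for $O$ in a countable base of non-empty open sets, and ``all atoms of $\mu$ have mass less than $1/j$'' are open. For density, take $\kappa\in\cP_0$ and spread each atom over a small ball. Then mix in a small proportion of a measure with positive density and finite $\phi$-integral, and symmetrize.

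By Baire's theorem, Theorem \ref{thm:Lp} now follows from the next lemma. As in \cite{PS}, the escape comes from one step that outweighs all the others.

\begin{lemma}
For every $j\ge1$, the following set is open and dense in $\cP$:
\[
U_j=\Bigl\{\mu\in\cP:\ \frac1N\sum_{n=1}^N\mu^{*n}(A_j)<\frac1j\ \text{ for some } N\ge j\Bigr\}.
\]
\end{lemma}

\begin{proof}
Convolution is weakly continuous and $A_j$ is closed, so $\mu\mapsto\mu^{*n}(A_j)$ is upper semicontinuous. Hence $U_j$ is open.

Let $\kappa\in\cP_0$. Say that $\gamma\in\SL_d(\Q)$ has \emph{cost at most} $c$ if $\|\gamma\|\le2^c$ and $q\gamma^{-1}$ is integral for some positive integer $q\le2^c$. These bounds add under products, and $a^m$ has cost at most $|m|$. Choose an integer $C\ge1$ bounding the costs of the atoms of $\kappa$, and put $k=3j$.

For $N>k$, let $\kappa_N$ be the law of the following step. With probability $1-k/N$, it is drawn from $\kappa$. Otherwise it receives a uniformly chosen \emph{rank} $i\in\{1,\dots,k^3\}$ and equals $a^{\pm2^iCN}$, with a fair sign. As $N\to\infty$ we have $\kappa_N\to\kappa$, and
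\[
\int\phi\,d\kappa_N\le\int\phi\,d\kappa+\frac kN\bigl(2^{k^3}CN\bigr)^p<1
\]
for large $N$, since $p<1$. For such $N$ we have $\kappa_N\in\cP$, and it remains to check that $\kappa_N\in U_j$.

Take $n\le N$ independent steps. With probability $(1-k/N)^n$, none has a rank. With probability at most $N^2k^3(k^2N)^{-2}=1/k$, two have the same rank. Outside these events, let $i$ be the highest rank that occurs. The step of rank $i$ is unique, and the others have total cost at most
\[
CN+(2+4+\dots+2^{i-1})CN=(2^i-1)CN .
\]
By Lemma \ref{lem:sys}, the product sends $x_0$ to a lattice of systole at most $2^{-CN}<1/j$. Therefore
\[
\frac1N\sum_{n=1}^N\kappa_N^{*n}(A_j)\le\frac1N\sum_{n=1}^N\Bigl(1-\frac kN\Bigr)^n+\frac1k\le\frac2k<\frac1j. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}
We apply Remark \ref{rem:general} with $\Q$ replaced by an uncountable ring. The use of lacunary binary expansions to remove atoms comes from \cite[\S 4]{PS}.

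Put $b_m=(m!)^2$. For an integer $C\ge1$, let $L_C$ be the compact set of $\xi\in[-C,C]$ such that
\[
\dist\bigl(\xi,\,2^{-Cb_m}\Z\bigr)\le C\,2^{-b_{m+1}}\qquad\text{for all } m\ge1 .
\]
These sets increase with $C$. Adding and multiplying approximants shows that $L_C\pm L_C\subset L_{2C}$ and $L_CL_C\subset L_{3C^2}$. So $L=\bigcup_CL_C$ is a ring. It contains $\Z[1/2]$ and all the numbers $\sum_{m\ge1}\epsilon_m2^{-b_m}$ with $\epsilon_m\in\{0,1\}$.

Let $\Gamma=\SL_d(L)$, and let $\Gamma_C$ be the compact set of matrices in $G$ with entries in $L_C$. For each $C$ there is $C'$ such that $\Gamma_C\Gamma_C\cup\Gamma_C^{-1}\subset\Gamma_{C'}$. The following lemma replaces Lemma \ref{lem:sys}.

\begin{lemma}\label{lem:liouville}
For each $C$, we have $\sys(a^{\pm mb_m}hx_0)\to0$ as $m\to\infty$, uniformly in $h\in\Gamma_C$.
\end{lemma}

\begin{proof}
Let $e\in\{e_1,e_2\}$ be the vector contracted by $a^{\pm1}$. The entries of $h^{-1}e$ lie in $L_{C'}$, so there is $v\in\Z^d$ with
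\[
hv=2^{C'b_m}\bigl(e+O(2^{-b_{m+1}})\bigr),
\]
where the implied constant depends only on $C$ and $d$. For large $m$, the vector $v$ is non-zero. Since $b_{m+1}\ge2mb_m$, we get $\|a^{\pm mb_m}hv\|=O(2^{(C'-m)b_m})$.
\end{proof}

Define increasing closed sets
\[
B_j=\{g\in G:\ g\Gamma_j\cap A_j\neq\emptyset\}.
\]
By Lemma \ref{lem:liouville}, for all $g,h\in\Gamma$ and $j\ge1$ we have $ga^{\pm mb_m}h\notin B_j$ once $m$ is large.

Let $\sigma$ be the law of the elementary matrix with $(1,2)$-entry $\sum_m\epsilon_m2^{-b_m}$, where the $\epsilon_m$ are independent fair digits. It is carried by $\Gamma$ and has no atoms. Let $\nu_m$ be the symmetrization of $\delta_{a^{mb_m}}*\sigma$. Then \eqref{eq:hyp} holds, by dominated convergence with respect to $\sigma$. Let $\mu_1$ be the symmetrization of $\kappa*\sigma$, where $\kappa$ has mass $1/2$ and charges every element of the dense subgroup $\SL_d(\Z[1/2])$.

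Remark \ref{rem:general} gives a probability measure $\mu$ with $\sum_n\mu^{*n}(B_j)<\infty$ for all $j$. It is symmetric and has no atoms, because this is true of $\mu_1$ and of each $\nu_m$. It has full support because $\mu_1$ does.

The set $S=\Gamma x_0$ is $\sigma$-compact and dense. It is uncountable, since $\Gamma$ is uncountable and $\SL_d(\Z)$ is countable. By the Borel--Cantelli lemma, almost surely $\gamma_0\cdots\gamma_{n-1}$ visits each $B_j$ only finitely often. Every $h\in\Gamma$ lies in $\Gamma_j$ for all large $j$, so on this event $\sys(\gamma_0\cdots\gamma_{n-1}hx_0)\to0$ for all $h\in\Gamma$ simultaneously. \qed

\end{document}
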